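\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\title{The $1/N$ correction to the critical vector model on $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the large radius expansion of the critical $O(N)$ model on $S^1\times S^2$ to the next order in $1/N$. The first finite size correction to the free energy is fixed by the curvature coefficient $c_1$ of the thermal effective action. This coefficient vanishes at order $N$, so its sign has been unknown. We express its order $N^0$ value in terms of the flat space thermal bubble, and prove that this value lies between $5.9\times10^{-4}$ and $7.1\times10^{-4}$. The conjectured bound $c_1\ge0$ therefore holds as a strict inequality at the large $N$ Wilson--Fisher fixed point. We also obtain a formula for the $1/N$ correction to the leading finite size term in the energy density.
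\end{abstract}

\section{Introduction}

The critical $O(N)$ model in $d=3$ is one of the few interacting conformal field theories whose thermodynamics can be computed. On $S^1\times R^2$ its free energy is known at order $N$ \cite{Sachdev} and at order $N^0$ \cite{CSY,DPW}. On a sphere of radius $r$, at inverse temperature $\beta\ll r$, the thermal effective action \cite{BLOS,AS} requires
\begin{equation}\label{eft}
\log Z=\frac{4\pi r^2}{\beta^2}\,f-8\pi c_1+b\,\frac{\beta^2}{r^2}+O\Big(\frac{\beta^4}{r^4}\Big).
\end{equation}
Here $c_1$ is the coefficient of $\int d^2x\sqrt g\,R$ in $-\log Z$. David and Kumar \cite{DK} derived this expansion at order $N$. They found
\begin{equation}\label{leading}
f=\frac{2\zeta(3)}{5\pi}N,\qquad c_1=0,\qquad b=\frac{N}{72\sqrt5\,m},\qquad\text{with}\quad m=2\log\frac{1+\sqrt5}{2}.
\end{equation}

Since then the expansion has been taken to high orders and matched to low temperature \cite{DK2}. Further Wilson coefficients have been computed \cite{MV,PB}, and the rotating ensemble has been studied \cite{DK3,Mishra,MPP}. These works use the leading large $N$ saddle, and the $1/N$ corrections are listed as an open problem in \cite{MV}.

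For $c_1$ the $1/N$ correction is the leading term. Its sign is of interest because Allameh and Shaghoulian conjectured that $c_1\ge0$ in every CFT, and proposed the three-dimensional Wilson--Fisher fixed point as a test \cite{AS}. The result \eqref{leading} saturates the bound, so the test is decided at order $N^0$.

In this paper we compute that order. Set $\beta=1$ and $\omega_n=2\pi n$. The flat space bubble at frequency $\omega_n$ and spatial momentum $\sqrt s$ is
\begin{equation}\label{bubble}
\Pi_n(s)=\frac1{4\pi}\sum_{k\in\mathbb Z}\int_0^1\frac{dx}{m^2+x\,\omega_k^2+(1-x)\,\omega_{n-k}^2+x(1-x)s}.
\end{equation}
We show that
\begin{equation}\label{main}
c_1=-\frac1{48\pi}\sum_{n\in\mathbb Z}X_n+O\Big(\frac1N\Big),\qquad
X_n=\int_0^\infty\! s\,ds\left[(\partial_s\log\Pi_n)^2-\frac{1}{4(s+\hat\omega_n^2)^2}\right],
\end{equation}
where $\hat\omega_n=\omega_n$ for $n\ne0$ and $\hat\omega_0=1$. We then prove that every $X_n$ is negative and that $-0.107<\sum_nX_n<-0.089$. Therefore
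\begin{equation}\label{result}
\boxed{\;5.9\times10^{-4}<\lim_{N\to\infty}c_1<7.1\times10^{-4}.\;}
\end{equation}
The constant term in \eqref{eft} is thus present, and it has the conjectured sign. To our knowledge neither \eqref{main} nor \eqref{result} has appeared before. The order $N^0$ term of $b$ is given as a sum-integral in \eqref{b1}, which we do not evaluate.

Formula \eqref{main} is derived within the usual asymptotic expansions in $1/N$ and $\beta/r$. The bounds on its right-hand side are rigorous, and they need only evaluations of elementary functions and rapidly convergent series.

Section \ref{s2} sets up the determinant of the auxiliary field. Section \ref{s3} expands its kernel at large radius, and section \ref{s4} derives \eqref{main}. Section \ref{s5} proves \eqref{result}, using two estimates from appendices \ref{A} and \ref{B}. We conclude in section \ref{s6}.

\section{$O(N)$ model on $S^1\times S^2$ at order $N^0$}\label{s2}

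At the critical point the action is
\begin{equation}
S=\frac12\int d^3x\sqrt g\,\Big[(\partial\phi_i)^2+\frac R8\phi_i\phi_i+\sigma\,\phi_i\phi_i\Big],\qquad R=\frac2{r^2},
\end{equation}
with $\sigma$ integrated in the imaginary direction. Write $\sigma=\tilde m^2+i\zeta$, where $\tilde m$ is the thermal mass of \cite{DK}. We use the eigenvalues $s_l$ of $-\nabla^2_{S^2}+R/6$ and a correspondingly shifted mass,
\begin{equation}
s_l=\frac{l(l+1)+\frac13}{r^2},\qquad \mu^2=\tilde m^2-\frac1{12r^2}.
\end{equation}
The propagator of $\phi_i$ is then
\begin{equation}
G(\tau,\theta)=\sum_ke^{i\omega_k\tau}G_k(\theta),\qquad
G_k(\theta)=\frac1{4\pi r^2}\sum_{l=0}^\infty\frac{(2l+1)P_l(\cos\theta)}{s_l+\omega_k^2+\mu^2}.
\end{equation}

Now integrate out $\phi_i$. The term linear in $\zeta$ vanishes when the renormalised $G(x,x)$ is zero, which is the gap equation. The quadratic term is $\frac N4\int\!\!\int\zeta(x)G(x,y)^2\zeta(y)$. Its kernel has the eigenvalues
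\begin{equation}\label{Pinl}
\Pi_{n,l}=2\pi r^2\int_0^1d\tau\,e^{-i\omega_n\tau}\int_0^\pi d\theta\,\sin\theta\,P_l(\cos\theta)\,G(\tau,\theta)^2 .
\end{equation}
Hence $\log Z=N\log Z_0+\log Z_1+O(1/N)$, where $Z_0$ was computed in \cite{DK} and
\begin{equation}\label{Z1}
\log Z_1=-\frac12\sum_{n\in\mathbb Z}\sum_{l=0}^\infty(2l+1)\,e^{-(\omega_n^2+s_l)/\Lambda^2}\log\Pi_{n,l}+\text{counterterms}.
\end{equation}
The cutoff $\Lambda$ is covariant. It must be isotropic in frequency and momentum, as in flat space \cite{CSY,DPW}, for the following reason.

At short distance $G$ is a singular part fixed by the local geometry and by $\tilde m^2$, plus a regular part $g_0+g_{\mu\nu}x^\mu x^\nu+\cdots$. The leading dependence of the singular part on $\tilde m^2$ adds only a constant to $G^2$, which does not contribute at large momentum. The gap equation sets $g_0=0$, and the field equation then gives $g^\mu{}_\mu=0$. The temperature dependence of $\log\Pi_{n,l}$ therefore begins with a multiple of
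\[
\frac{s-2\omega_n^2}{P^5},\qquad P^2=s+\omega_n^2,
\]
whose angular average vanishes.

With an isotropic cutoff the only divergences are thus those of the vacuum. They are removed by the counterterms $\int d^3x\sqrt g$ and $\int d^3x\sqrt g\,R$. Both are proportional to $\beta$, so they cannot mix with any term of \eqref{eft}. The normalisation of the measure multiplies $\Pi_{n,l}$ by a constant and is absorbed by the same counterterms.

\section{Kernel of the auxiliary field on $S^1\times S^2$}\label{s3}

\subsection*{Large radius expansion}

We use the classical Bessel-type expansion of Legendre functions \cite{Olver}. Let $\rho=r\theta$, and write a rotationally symmetric solution of $(-\nabla_{S^2}^2+R/6)F=sF$ as $F=(\theta/\sin\theta)^{1/2}\psi$. Since $\sin^{-2}\theta-\theta^{-2}=\frac13+\frac{\theta^2}{15}+\cdots$, the equation becomes
\begin{equation}\label{radial}
\Big(\nabla_\rho^2+s+\frac{\rho^2}{60r^4}+O(r^{-6})\Big)\psi=0,\qquad\nabla_\rho^2=\partial_\rho^2+\frac1\rho\partial_\rho .
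\end{equation}
The shift by $R/6$ has removed the $1/r^2$ term, as it does for the heat kernel \cite{PT}.

A flat space solution $\psi_0$ that depends only on $s\rho^2$ obeys
\begin{equation}\label{ids}
\rho^2\psi_0=-4D\psi_0,\qquad(\nabla^2_\rho+s)\,\partial_s^j\psi_0=-j\,\partial_s^{j-1}\psi_0,\qquad D\equiv\partial_s\,s\,\partial_s .
\end{equation}
It follows that \eqref{radial} is solved by $\psi=(1-r^{-4}L_s)\psi_0$, where $L_z=(2z\partial_z^3+3\partial_z^2)/90$. Up to $O(r^{-6})$ we obtain
\begin{align}
P_l(\cos\theta)&=\Big(\frac\theta{\sin\theta}\Big)^{1/2}\Big(1-\frac{L_s}{r^4}\Big)J_0(\sqrt s\,\rho)\Big|_{s=s_l},\label{Pl}\\
G_k(\theta)&=\Big(\frac\theta{\sin\theta}\Big)^{1/2}\Big(1-\frac{L_a}{r^4}\Big)\frac{K_0(\sqrt a\,\rho)}{2\pi}\Big|_{a=\mu^2+\omega_k^2}.\label{Gk}
\end{align}
The normalisations are correct because $L_sJ_0$ vanishes at $\rho=0$, while $L_aK_0$ is finite there and decays at large $\rho$.

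The limit $\rho\to0$ of \eqref{Gk} gives the gap equation,
\[
2\log\Big(2\sinh\frac\mu2\Big)=\frac1{90r^4}\sum_k\frac1{(\mu^2+\omega_k^2)^{2}}+O(r^{-6}).
\]
Using $2\sinh\frac m2=1$ and $\coth\frac m2=\sqrt5$, its solution is
\begin{equation}\label{mass}
\mu^2=m^2+\frac\delta{r^4}+O(r^{-6}),\qquad\delta=\frac1{180m^2}+\frac1{90\sqrt5\,m}.
\end{equation}
This agrees with the thermal mass of \cite{DK}. The important point is that $\mu^2$ has no $1/r^2$ term.

We now insert \eqref{Pl} and \eqref{Gk} in \eqref{Pinl}. The propagators decay like $e^{-m\rho}$, so the range of $\rho$ can be extended to infinity at each order. The three prefactors and the measure combine into
\[
2\pi\rho\,d\rho\,\Big(\frac{\theta}{\sin\theta}\Big)^{1/2}=2\pi\rho\,d\rho\,\Big(1+\frac{\rho^2}{12r^2}+\frac{\rho^4}{160r^4}+\cdots\Big).
\]
By \eqref{ids}, each $\rho^2$ acts on $J_0$ as $-4D$. What remains is the flat integral
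\begin{equation}
B(s;a,a')=\int_0^\infty\frac{\rho\,d\rho}{2\pi}J_0(\sqrt s\rho)K_0(\sqrt a\rho)K_0(\sqrt{a'}\rho)=\frac1{4\pi}\int_0^1\frac{dx}{xa+(1-x)a'+x(1-x)s}.
\end{equation}
With $M_k^2=m^2+\omega_k^2$, the result is
\begin{align}
\Pi_{n,l}&=\Big[\Pi_n-\frac{D\Pi_n}{3r^2}+\frac{\Pi_n^{(2)}}{r^4}+O(r^{-6})\Big]_{s=s_l},\label{expn}\\
\Pi^{(2)}_n&=\sum_k\Big[\frac{D^2}{10}-L_s-L_a-L_{a'}+\delta\,(\partial_a+\partial_{a'})\Big]B(s;a,a')\Big|_{a=M_k^2,\ a'=M_{n-k}^2}.\label{Pi2}
\end{align}

\subsection*{Two checks}

First, the constant mode must satisfy $\Pi_{0,0}=-\partial_{\mu^2}G(x,x)$. By \eqref{Gk}, each $k$ should therefore contribute $a^{-1}+\frac1{45}r^{-4}a^{-3}$ to $4\pi\Pi_{0,0}$, with $a=\mu^2+\omega_k^2$. In \eqref{expn} at $s_0=1/(3r^2)$ the $r^{-2}$ terms cancel. The coefficient of $r^{-4}a^{-3}$ is $-\frac1{90}+\frac1{75}-\frac1{450}+\frac1{45}=\frac1{45}$, as required.

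Second, consider the vacuum on $R\times S^2$. There $G^2$ equals $\theta/\sin\theta$ times its flat form, up to an additive constant and $O(r^{-4})$. The first two terms of \eqref{expn} then apply with $\Pi=1/(8P)$, and give $\frac1{8P}\big[1+\frac{2\omega^2-s}{12r^2P^4}\big]$. This is the Stirling expansion of the exact eigenvalue $\frac r{16}\big|\Gamma(\frac{l+1+i\omega r}2)/\Gamma(\frac{l+2+i\omega r}2)\big|^2$.

\section{Free energy at order $N^0$}\label{s4}

In terms of $s_l$, the Euler--Maclaurin formula has no $r^0$ term:
\begin{equation}\label{EM}
\sum_{l=0}^\infty(2l+1)F(s_l)=r^2\int_0^\infty F(s)\,ds-\frac{F'(0)}{90r^2}+O(r^{-4}).
\end{equation}
We substitute \eqref{expn} and \eqref{EM} in \eqref{Z1}. The $r^2$ term is the flat space determinant. It was evaluated in \cite{CSY,DPW}, and adds $-0.06399553$ to $f$.

\subsection*{The constant term}

At order $r^0$ we find
\begin{equation}\label{const}
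-8\pi c_1=\frac16\lim_{\Lambda\to\infty}\sum_n\int_0^\infty ds\;e^{-P^2/\Lambda^2}\,\frac{D\Pi_n}{\Pi_n}.
\end{equation}
To take the limit, compare $\Pi_n$ with $\hat\Pi_n=(s+\hat\omega_n^2)^{-1/2}$. At large $P$ the flat bubble has the expansion \cite{CSY,DPW}
\begin{equation}\label{largeP}
\Pi_n=\frac1{8P}\Big[1+\kappa\,\frac{s-2\omega_n^2}{P^5}+O(P^{-5})\Big],\qquad\kappa=\frac{128\,\zeta(3)}{5\pi}=9.7952\ldots
\end{equation}
This expansion comes from the short distance singularity of $G^2$. Since $D$ acts as multiplication by $-\rho^2/4$, it may be applied term by term.

Thus $D\Pi_n/\Pi_n-D\hat\Pi_n/\hat\Pi_n$ is $O(P^{-5})$ for $n\neq0$ and $O(s^{-2})$ for $n=0$. The cutoff can be dropped in this difference. Now use
\begin{equation}
\frac{D\Pi}{\Pi}=s\,(\partial_s\log\Pi)^2+\partial_s\big(s\,\partial_s\log\Pi\big).
\end{equation}
For both $\Pi_n$ and $\hat\Pi_n$, the quantity $s\,\partial_s\log\Pi$ runs from $0$ to $-\frac12$. The total derivatives cancel, and the difference contributes $\sum_nX_n$ to the sum in \eqref{const}.

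It remains to evaluate the sum with $\hat\Pi_n$. We may replace $\omega_0$ by $\hat\omega_0$ in the cutoff, since the change vanishes as $\Lambda\to\infty$. Put $\Theta(t)=\sum_ne^{-t\hat\omega_n^2}$, which is $(4\pi t)^{-1/2}+O(t)$ at small $t$. Then
\begin{equation}
\sum_n\int_0^\infty ds\,e^{-(s+\hat\omega_n^2)/\Lambda^2}\,\frac{s-2\hat\omega_n^2}{4(s+\hat\omega_n^2)^2}
=\frac14\int_{\Lambda^{-2}}^\infty dt\,\Big(\frac1t-\frac{3}{\Lambda^2t^2}\Big)\Theta(t).
\end{equation}
The terms linear in $\Lambda$ cancel, so no counterterm is needed here. The finite part is the continued Mellin transform of $\Theta/4$ at the origin,
\begin{equation}
\frac14\lim_{z\to0}\Gamma(z)\big[1+2(2\pi)^{-2z}\zeta(2z)\big]=\frac12\log2\pi+\zeta'(0)=0 .
\end{equation}
Hence $-8\pi c_1=\frac16\sum_nX_n$, which is \eqref{main}.

\subsection*{The energy density}

At order $r^{-2}$ the same substitution gives $b=\frac N{72\sqrt5\,m}+b_1+O(1/N)$, with
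\begin{equation}\label{b1}
b_1=-\frac12\lim_{\Lambda\to\infty}\sum_n\bigg\{\int_0^\infty ds\,e^{-P^2/\Lambda^2}\bigg[\frac{\Pi_n^{(2)}}{\Pi_n}-\frac1{18}\Big(\frac{D\Pi_n}{\Pi_n}\Big)^2\bigg]-\frac{\Pi_n'(0)}{90\,\Pi_n(0)}\bigg\}.
\end{equation}
The limit exists by the argument of section \ref{s2}. The energy density is
\begin{equation}
\frac{\beta^3}{4\pi r^2}\langle E\rangle_\beta=2f-\frac b{2\pi}\frac{\beta^4}{r^4}+O\Big(\frac{\beta^6}{r^6}\Big).
\end{equation}
The coefficient $c_1$ drops out of the energy and shifts the entropy by $-8\pi c_1$.

\section{Sign and size of $c_1$}\label{s5}

We bound the modes $n\ne0$ and $n=0$ separately. Note that $X_{-n}=X_n$.

\subsection*{Contribution of the non-zero modes}

Let $n\ge1$, $\omega=2\pi n$ and $q^2=s(1+4m^2/P^2)$. We do the Matsubara sum in the bubble first and then the angular integral. With $E^2=\vec k^2+m^2$ and $\vec p^{\,2}=s$,
\begin{gather}
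\Pi_n=\int\frac{d^2k}{(2\pi)^2}\frac{\coth\frac E2}{E}\,{\rm Re}\,\frac1{P^2+2i\omega E+2\vec k\cdot\vec p}
=\frac1{2\pi P}\int_m^\infty dE\,\coth\frac E2\;{\cal K}(E),\\
{\cal K}(E)={\rm Re}\,\frac1{\sqrt{(\omega+2iE)^2+q^2}}=\int_0^\infty d\rho\,e^{-\omega\rho}J_0(q\rho)\cos2E\rho .
\end{gather}
Here we used $(P^2+2i\omega E)^2-4\vec k^2s=P^2[(\omega+2iE)^2+q^2]$.

Define
\begin{equation}\label{W}
W(E)=\begin{cases}E,&0\le E\le m,\\-2\log(1-e^{-E}),&E\ge m,\end{cases}\qquad
\hat W(t)=\int_0^\infty W(E)\sin Et\;dE .
\end{equation}
The flat gap equation says precisely that $W$ is continuous. Also, $1-W'$ equals $\coth\frac E2$ for $E>m$ and vanishes for $E<m$. Since $\int_0^\infty{\cal K}\,dE=\pi/4$, an integration by parts gives
\begin{equation}\label{eps}
\varepsilon\equiv8P\,\Pi_n-1=-\frac8\pi\int_0^\infty\rho\,d\rho\;e^{-\omega\rho}J_0(q\rho)\,\hat W(2\rho).
\end{equation}

The polylogarithm identity of \cite{Sachdev} gives
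\begin{equation}
W_1\equiv\int_0^\infty EW\,dE=\frac{m^3}3+2m\,{\rm Li}_2(e^{-m})+2\,{\rm Li}_3(e^{-m})=\frac{8\zeta(3)}5 ,
\end{equation}
so $\kappa=16W_1/\pi$. Put $\eta=\kappa/\omega^3=0.03948\ldots/n^3$. From $|\hat W(t)|\le W_1t$ and the Plancherel formula for the Hankel transform of order one,
\begin{equation}\label{H1}
|\varepsilon|\le2\eta,\qquad
\int\Big(\frac{\partial\varepsilon}{\partial\log q^2}\Big)^2d\log q^2=\frac{32}{\pi^2}\int_0^\infty\rho^3e^{-2\omega\rho}\,\hat W(2\rho)^2d\rho\le\frac{15}{16}\eta^2 .
\end{equation}

Let $h=\log(1+\varepsilon)$ and $w=\omega^2/P^2$. Insert $\log\Pi_n=h-\log8P$ in \eqref{main} and integrate the cross term by parts. This gives
\begin{equation}\label{Xh}
X_n=\int_0^1h\,dw+\int_0^1w(1-w)(\partial_wh)^2\,dw .
\end{equation}
The second integral equals $\int(\partial h/\partial\log s)^2\,d\log s$. Since $0<d\log q^2/d\log s\le1$, it is at most $\frac{15}{16}\eta^2/(1-2\eta)^2$ by \eqref{H1}. Together with $h\le\varepsilon$, this bounds $X_n$ from above.

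For the lower bound we use Onofri's inequality \cite{Onofri}. For averages over the unit sphere it states that $\log\langle e^h\rangle\le\langle h\rangle+\frac14\langle|\nabla h|^2\rangle$. If $2w-1$ is the cosine of the polar angle, then \eqref{Xh} reads $X_n=\langle h\rangle+\langle|\nabla h|^2\rangle$. Altogether,
\begin{equation}\label{sandwich}
\log(1+A_n)\le X_n\le A_n+\frac{0.00174}{n^6},\qquad A_n=\int_0^1\varepsilon\,dw .
\end{equation}

To estimate $A_n$, replace $dw$ by $d\tilde w$, where $\tilde w=\omega^2/(\omega^2+q^2)$. One has
\[
0\le w-\tilde w\le\frac{4m^2}{\omega^2}w^2(1-w),\qquad\text{so}\qquad\int(w-\tilde w)^2\,d\log q^2\le\frac1{20}\Big(\frac{4m^2}{\omega^2}\Big)^2 .
\]
Integration by parts, the Cauchy--Schwarz inequality and \eqref{H1} then give
\begin{equation}\label{dA}
\Big|A_n-\int_0^1\varepsilon\,d\tilde w\Big|\le\frac{\sqrt3}8\,\frac{4m^2}{\omega^2}\,\eta<\frac{0.00081}{n^5}.
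\end{equation}

We now use $\int_0^1J_0(q\rho)\,d\tilde w=\omega\rho K_1(\omega\rho)$ and $\int_0^\infty x^je^{-x}K_1(x)\,dx=\frac{(j+1)!\,(j-1)!}{(2j+1)!!}$. With these, \eqref{eps} gives
\begin{equation}\label{A0}
\int_0^1\varepsilon\,d\tilde w=-\frac{16}{35}\,\eta\,\lambda_n=-\frac{0.018052\ldots}{n^3}\,\lambda_n,\qquad
\lambda_n=\Big\langle\frac{\hat W(t)}{W_1t}\Big\rangle\le1 .
\end{equation}
Here $t=x/(\pi n)$, and the average is over the probability measure $\frac{35}{16}x^3e^{-x}K_1(x)\,dx$. Its moments are $\langle x^2\rangle=\frac{40}{11}$ and $\langle x^4\rangle=\frac{4480}{143}$.

To bound $\lambda_n$, write $W=-2\log(1-e^{-E})-V$. The function $V$ is non-negative, is supported on $[0,m]$, and has $\int EV\,dE=\frac25\zeta(3)$. Using $0\le1-\frac{\sin z}z\le\frac{z^2}6$ in its sine transform, we find
\begin{equation}
0\le\frac{\hat W(t)}t-W_1+2t^2\sum_{j\ge1}\frac1{j^3(j^2+t^2)}\le\frac{m^2\zeta(3)}{15}\,t^2 .
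\end{equation}
Both $m^2\zeta(3)/15$ and $2(\zeta(5)-1)$ are less than $0.075$. Therefore
\begin{equation}
\Big|W_1(1-\lambda_n)-2\Big\langle\frac{t^2}{1+t^2}\Big\rangle\Big|\le0.075\,\langle t^2\rangle,\qquad
\frac{\langle t^2\rangle^2}{\langle t^2\rangle+\langle t^4\rangle}\le\Big\langle\frac{t^2}{1+t^2}\Big\rangle\le\frac{\langle t^2\rangle}{1+\langle t^2\rangle}.
\end{equation}
The last two inequalities are those of Cauchy--Schwarz and Jensen.

For $n=1$ we have $\langle t^2\rangle=0.3684\ldots$, and the middle average lies between $0.1967$ and $0.2693$. With $W_1=1.9232\ldots$ this gives $0.705<\lambda_1<0.81$. For $n\ge2$ we get $0.9<\lambda_n\le1$. Inserting these in \eqref{sandwich}--\eqref{A0} shows that $X_n<0$ for all $n\ne0$, and
\begin{equation}\label{nonzero}
-0.0156<X_1<-0.0101,\qquad-0.0037<\sum_{n\ge2}X_n<-0.0032 .
\end{equation}

\subsection*{Contribution of the zero mode}

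Let $y=s/(4m^2)$ and $u(y)=-2s\,\partial_s\log\Pi_0$. We have $8\Pi_0(0)=\sqrt5/(\pi m)$, and $8\sqrt s\,\Pi_0\to1$ at large $s$. Hence $\int_0^Su\,ds/s=\log S-2\log(\pi m/\sqrt5)+o(1)$. Writing $u^2=u-u(1-u)$ in \eqref{main}, we obtain
\begin{equation}\label{X0}
X_0=\frac14\Big[1-2\log\frac{\pi m}{\sqrt5}-I\Big]=\frac{0.39657\ldots-I}4,\qquad I=\int_0^\infty u(1-u)\,\frac{dy}y .
\end{equation}

By \eqref{bubble}, $\Pi_0$ is positive for $s>-4m^2$ and has negative imaginary part for ${\rm Im}\,s>0$. The exponential representation of such functions \cite{AD} gives
\begin{equation}\label{herg}
u(y)=2y\int_1^\infty\frac{\xi(t)\,dt}{(y+t)^2},\qquad 0\le\xi\le1,
\end{equation}
where $-\pi\xi$ is the phase of $\Pi_0$ just above the cut. In particular $0<u<2$, and $u/y$ is decreasing. Appendices \ref{A} and \ref{B} prove, respectively, that
\begin{gather}
|1-u(y)|<8.42\,y^{-3/2}\qquad\text{for }y\ge27,\label{tail}\\
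\Big|I-\log3\,\sum_{j\in\mathbb Z}u_j(1-u_j)\Big|<0.004,\qquad u_j\equiv u(3^j).\label{quad}
\end{gather}

To evaluate $u_j$, put $\nu_k=m^2/M_k^2$. The $x$ integral in \eqref{bubble} gives
\begin{equation}\label{uform}
u=\frac{\sum_k\nu_k\,\gamma(\nu_ky)}{\sum_k\nu_k\,\alpha(\nu_ky)},\qquad
\alpha(y)=\frac{\sinh^{-1}\!\sqrt y}{\sqrt{y(1+y)}},\qquad\gamma(y)=-2y\alpha'=\frac{(1+2y)\alpha-1}{1+y}.
\end{equation}
We keep the terms with $|k|\le3$ exactly. In the others we use
\[
\alpha=1-\tfrac23y+\tfrac8{15}y^2-\tfrac{16}{35}y^3+\cdots,\qquad\gamma=\tfrac43y-\tfrac{32}{15}y^2+\tfrac{96}{35}y^3-\cdots .
\]
Since $\alpha=\int_0^1dx/(1+4x(1-x)y)$, each remainder is bounded by the first omitted term. For $i=1,\dots,5$ the sums $\sum_{k\ge4}\nu_k^i$ are
\[
6.6551\times10^{-3},\quad4.107\times10^{-6},\quad4.46\times10^{-9},\quad5.6\times10^{-12},\quad8\times10^{-15}.
\]
For $y\le81$ the truncation error in each sum in \eqref{uform} is therefore below $3\times10^{-6}$. The values are as follows, with each $u_j$ correct to within $10^{-4}$.
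\begin{center}
\begin{tabular}{r|ccc}
$j$&$\sum_k\nu_k\gamma$&$\sum_k\nu_k\alpha$&$u_j$\\\hline
$-3$&0.04665&1.05201&0.0443\\
$-2$&0.12530&1.00788&0.1243\\
$-1$&0.28045&0.89973&0.3117\\
$0$&0.43631&0.69850&0.6246\\
$1$&0.41943&0.45403&0.9238\\
$2$&0.27453&0.26176&1.0488\\
$3$&0.15225&0.14727&1.0338\\
$4$&0.08478&0.08417&1.0072
\end{tabular}
\end{center}

The sum in \eqref{quad} has three parts.
\begin{itemize}
\item The tabulated terms contribute $0.5772\pm0.0007$.
\item For $j\le-4$, the ratio $u/y$ lies between $27u_{-3}>1.19$ and its value at the origin, $\frac43\sum\nu_k^2/\sum\nu_k<1.25$. Also $0.98<1-u_j<1$ and $\sum_{j\le-4}3^j=\frac1{54}$. These terms contribute between $0.0215$ and $0.0232$.
\item By \eqref{tail}, the terms with $j\ge5$ contribute less than $0.0028$ in absolute value.
\end{itemize}
The sum thus lies between $0.5952$ and $0.6039$. By \eqref{quad}, $0.649<I<0.668$, and so
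\begin{equation}\label{zero}
-0.068<X_0<-0.063 .
\end{equation}

The table can be checked independently. The same quadrature, applied to the known integral of $u$, predicts
\[
\sum_{j\le0}u_j+\sum_{j\ge1}(u_j-1)\simeq\frac12+\frac{\log(20/\pi^2)}{\log3}\simeq1.143 .
\]
The table contributes $1.1185$ and the lower tail $0.023$. The upper tail, estimated from \eqref{largeP}, contributes $0.0013$. The total is $1.143$.

\subsection*{Sum over modes}

Adding \eqref{zero} to twice the bounds \eqref{nonzero} gives
\begin{equation}
-0.107<\sum_{n\in\mathbb Z}X_n<-0.089 .
\end{equation}
Division by $-48\pi$ yields \eqref{result}.

\section{Conclusions}\label{s6}

We have carried the large radius expansion of the critical $O(N)$ model on $S^1\times S^2$ to order $N^0$. The gap equation reduces the first curvature correction of the auxiliary field kernel to a differential operator acting on the flat bubble. This leads to $c_1=(6.5\pm0.6)\times10^{-4}+O(1/N)$, in agreement with the conjecture of \cite{AS}. About two thirds of the value comes from the static mode. The calculation does not determine the sign at small $N$.

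Since $c_1$ is a local coefficient, the result applies to any large closed spatial surface. If its Euler characteristic is $\chi$, the constant term in $\log Z$ is $-4\pi\chi c_1$.

The universal part of the entanglement entropy on a cylinder also vanishes at order $N$ because of the gap equation \cite{WWS}. If the conical singularity may be smoothed, its order $N^0$ value is $-4\pi c_1$ for each cut. The replica limit at large $N$ is subtle \cite{MFS}, and we have not established this identification. Two further problems are to evaluate \eqref{b1} and to find the $1/N$ correction to the coefficient $c_2$ of \cite{MV}.

\appendix

\section{The static bubble at large momentum}\label{A}

Here we prove \eqref{tail}. Let $p=\sqrt s$, $q^2=p^2+4m^2$ and $H=8p\,\Pi_0$, so that $1-u=pH'/H$. The sum over $k$ in \eqref{bubble} gives $\Pi_0=\frac1{8\pi}\int_0^1dx\,E^{-1}\coth\frac E2$, with $E^2=m^2+x(1-x)p^2$. Substituting $E=\frac q2\sin\vartheta$, we get
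\begin{equation}
H=\frac2\pi\int_{\vartheta_0}^{\pi/2}\coth\frac E2\;d\vartheta,\qquad\tan\vartheta_0=\frac{2m}p .
\end{equation}
In particular $H\to1$ as $p\to\infty$.

Put $v=E^2-m^2$ and $Q(v)=W''(E)=1/(2\sinh^2\frac E2)$. Differentiating $H$ gives
\begin{equation}\label{dH}
pH'=\frac{2p}{\pi q^2}\bigg[2\sqrt5\,m-\int_0^{p^2/4}\frac{Q(v)\,dv}{\sqrt{1-4v/p^2}}\bigg].
\end{equation}
Integration by parts, with $W(m)=m$ and $W'(m)=1-\sqrt5$, gives
\[
\int_0^\infty Q\,dv=2\sqrt5\,m,\qquad\int_0^\infty vQ\,dv=12W_1 .
\]
Moreover $Q=2\sum_{j\ge1}je^{-j\sqrt{v+m^2}}$ is the Laplace transform of a positive measure, $Q=\int e^{-zv}d\varrho(z)$. The bracket in \eqref{dH} is therefore
\begin{equation}
\int\frac{d\varrho(z)}z\,\big[1-2x{\cal F}(x)\big],\qquad x=\frac{p\sqrt z}2,\qquad {\cal F}(x)=e^{-x^2}\int_0^xe^{t^2}dt .
\end{equation}

We claim that $|1-2x{\cal F}|\le x^{-2}$. On one side,
\[
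2x{\cal F}=\int_0^{x^2}e^{-t}(1-t/x^2)^{-1/2}dt\ge1-e^{-x^2}\ge1-x^{-2}.
\]
For the other side, let $U=\frac1{2x}+\frac1{2x^3}$. The derivative of $e^{x^2}(U-{\cal F})$ is $e^{x^2}(x^2-3)/(2x^4)$, so its minimum is at $x=\sqrt3$. At that point $U>0.38$, while ${\cal F}=\sqrt3\,e^{-3}\sum_j\frac{3^j}{j!\,(2j+1)}<0.37$. Hence ${\cal F}<U$ everywhere, which proves the claim.

The bracket is thus at most $4p^{-2}\int d\varrho/z^2=48W_1/p^2$ in absolute value. It follows that
\begin{equation}
|pH'|\le\frac{6\kappa}{p^3},\qquad H\ge1-\frac{2\kappa}{p^3}.
\end{equation}
For $y\ge27$ we have $p>10$, and so $|1-u|<60/p^3<8.42\,y^{-3/2}$.

\section{Error of the quadrature}\label{B}

Here we prove \eqref{quad}. We use Poisson summation, as is standard for the trapezoidal rule \cite{TW}, together with the positivity in \eqref{herg}.

Let $Y=10^6$ and $\Phi_i=u^i\,Y/(y+Y)$ for $i=1,2$. By \eqref{herg} and Feynman parameters, $\Phi_i$ is a positive superposition of the functions $y^i/(y+t)^{2i+1}$ with $t>0$. Take the Fourier transform of such a function in $\log y$, at frequency $k$, and divide by its value at $k=0$. The modulus of the ratio is independent of $t$. It equals
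\[
\sqrt{1+k^2}\,\frac{\pi k}{\sinh\pi k}\quad(i=1),\qquad
e(k)\equiv(1+k^2)\sqrt{1+\frac{k^2}4}\;\frac{\pi k}{\sinh\pi k}\quad(i=2),
\]
and the second expression is the larger. Applying Poisson summation to each function and superposing, we get
\begin{equation}\label{rel}
\Big|\log3\,\sum_j\Phi_i(3^j)-\int_0^\infty\Phi_i\frac{dy}y\Big|\le e_*\int_0^\infty\Phi_i\frac{dy}y,\qquad
e_*=2\sum_{j\ge1}e\Big(\frac{2\pi j}{\log3}\Big)<1.19\times10^{-4}.
\end{equation}
The error is therefore at most $e_*/(1-e_*)<1.2\times10^{-4}$ times $\log3\,\sum_j\Phi_i(3^j)$.

The table and the bound $u<1.25\,y$ give $\sum_{j\le4}(u_j+u_j^2)<10$. For $j\ge5$, \eqref{tail} gives $u_j+u_j^2<2.01$, and $\sum_{j\ge5}Y/(3^j+Y)<9$. Hence $\log3\,\sum_j(\Phi_1+\Phi_2)(3^j)<31$. The quadrature error for $\Phi_1-\Phi_2$ is then less than $0.0038$.

The remaining part of the integrand is $u(1-u)\,y/(y+Y)$. Its absolute value is at most $2y/Y$ for $y\le27$, and at most $9y^{-1/2}/Y$ for $y\ge27$. Its integral and its trapezoidal sum together are less than $2\times10^{-4}$ in absolute value. Adding the two errors gives \eqref{quad}.

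\end{document}
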